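# Moving breathers in mica: doubly exponential lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moving breathers in the hexagonal K layer model of mica, with an egg-box on-site potential and an analytic nearest neighbour interaction such as Lennard-Jones. Simulations have followed such breathers over $10^3$ to $10^6$ sites. We prove that the model has finite-energy breathers of width $1/\varepsilon$ which move in any prescribed lattice direction at a small speed $c$, and keep their shape for a time $\exp(a\varepsilon^2/c)$. The speed may be exponentially small, and the breather then crosses at least $\exp(\exp(a/2\varepsilon))$ sites. Thus tracks of any length $L$ occur at bounded energy, with width only $O(\log\log L)$.

## 1. Introduction

Moving breathers have long been proposed as the cause of the dark tracks in muscovite mica. This requires a localized excitation to cross $10^7$ sites or more, so one would like to know how far a breather can travel in a nonintegrable lattice. Three effects stand in its way.

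- **Pinning.** A breather which is too slow cannot cross the Peierls–Nabarro barrier.
- **Radiation.** Passing over the sites forces the breather periodically, and it emits phonons.
- **Instability.** Small errors may grow, so an accurate approximate solution need not be followed by a true one.

We first survey what is known, and then prove a lower bound on the lifetime which deals with all three.

### 1.1 Moving breathers in 1D and 2D

Stationary breathers exist at weak coupling [1], and at small amplitude in 1D and 2D Klein–Gordon lattices [2]. For moving breathers, James and Sire [3] constructed exact solutions in 1D chains. These have small nondecaying tails, and so in general infinite energy. MacKay and Sepulchre [4] described slow motion by an effective Hamiltonian. In hexagonal lattices, Butt and Wattis [5] gave a formal reduction to the nonlinear Schrödinger (NLS) equation.

The sharpest results concern the discrete NLS equation at mesh size $\varepsilon$. Its pinning barrier is exponentially small [6]. Oxtoby and Barashenkov [7] predicted, by formal asymptotics in 1D, that a soliton travels for an exponentially long time. Bernier and Faou [8] proved stability of moving solitons in 1D for times polynomial in $1/\varepsilon$.

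### 1.2 The work of Bajars et al. on the K layer of mica

Marín, Eilbeck and Russell [9] observed breathers crossing up to $10^4$ sites of a hexagonal lattice with nearest neighbour Lennard-Jones coupling. Bajars, Eilbeck and Leimkuhler [10] introduced the egg-box model, followed a breather over more than 5000 sites, and asked for the maximum lifetime under ideal conditions. With a Lennard-Jones potential they reached $10^6$ sites [11]. Bajārs and Archilla [12] later computed travelling breathers with small wings on periodic lattices.

All this evidence is numerical, and we know of no proof that breathers in this model travel arbitrarily far. Theorem 1 provides one, with a distance exponentially larger than the single exponential scale of [7].

The mechanism is as follows. The breather frequency lies about $\varepsilon^2$ above the phonon band, and the lattice forces the breather at a frequency of order $c$. Only harmonics of order $\varepsilon^2/c$ bridge the gap, and these have size $\exp(-\mathrm{const}\,\varepsilon^2/c)$. Since the pinning barrier is exponentially small, $c$ can be exponentially small too.

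## 2. Rigorous results on moving breathers

Let $\Lambda$ be the hexagonal lattice with bonds $e_1=(1,0)$ and $e_{2,3}=(\pm1/2,\sqrt3/2)$. The displacements $u_n\in\mathbb R^2$ have the Hamiltonian

$$H=\sum_{n\in\Lambda}\Big(\tfrac12|\dot u_n|^2+U(u_n)+\sum_{\alpha=1}^3\big[V(|e_\alpha+u_{n+e_\alpha}-u_n|)-V(1)\big]\Big).$$

Our displacements are uniformly small, so this agrees with the pair model of [10] for any cut-off radius $1<r_{cut}<\sqrt3$. We write the equations of motion in $\ell^2(\Lambda)$ as

$$\ddot u+Du+F(u)=0,\tag{1}$$

where $D$ is linear and $F(u)=O(u^2)$.

### 2.1 On-site potential

Let $p_\alpha$ be a unit vector orthogonal to $e_\alpha$, and put $M_\alpha=2\pi p_\alpha/\sqrt3$. The egg-box potential of [10] is

$$U(u)=\tfrac29U_0\sum_\alpha\big(1-\cos(2M_\alpha\cdot u)\big)=\tfrac12\omega_0^2|u|^2-\tfrac{\pi^2}{6}\omega_0^2|u|^4+O(|u|^6),$$

with $\omega_0^2=16\pi^2U_0/9$.

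### 2.2 Interaction potential

We assume that $V$ is real analytic near $1$, with $V'(1)=0$ and $\kappa=V''(1)>0$. Write $V_3=V'''(1)$ and $V_4=V''''(1)$. For wave vectors $k\in\mathbb R^2/\Lambda^*$,

$$\omega_0^2\le D(k)=\omega_+^2-4\kappa\sum_\alpha\cos^2(k\cdot e_\alpha/2)\,e_\alpha\otimes e_\alpha,\qquad \omega_+^2=\omega_0^2+6\kappa.$$

The value $\omega_+^2$ is attained only where two cosines vanish, that is, at $k=M_\alpha$ with polarization $p_\alpha$. We take the breather frequency to be $\Omega=(\omega_+^2+\varepsilon^2)^{1/2}$. Then

$$\Omega^2-D(k)\ge C^{-1}\big(\varepsilon^2+\min_\alpha|k-M_\alpha|^2\big).\tag{2}$$

For small $q$, in the basis $(p_\alpha,e_\alpha)$,

$$\Omega^2-D(M_\alpha+q)=\begin{pmatrix}\varepsilon^2\mathcal A_\alpha(q/\varepsilon)+O(|q|^4)&O(|q|^2)\\O(|q|^2)&4\kappa+O(\varepsilon^2+|q|^2)\end{pmatrix},\tag{3}$$

where $\mathcal A_\alpha(q)=1+\frac34\kappa\sum_{\beta\ne\alpha}(q\cdot e_\beta)^2$. We also write $\mathcal A_\alpha$ for the operator $\mathcal A_\alpha(-\mathrm i\nabla)$.

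### 2.3 Parameter values

If a bond has relative displacement $x$ along it and $y$ across it, its quartic energy is

$$\tfrac1{24}V_4x^4+(\tfrac14V_3-\tfrac12\kappa)x^2y^2+\tfrac18\kappa y^4 .$$

Consider the field $\sum_\alpha A_\alpha p_\alpha e^{\mathrm iM_\alpha\cdot n}$ with constant amplitudes. Each bond feels two of the three modes, with $x=\sqrt3(\pm A_\alpha\pm A_\beta)$ and $y=\pm A_\alpha\mp A_\beta$. Averaging over the signs and adding the on-site term gives the quartic energy per site,

$$h(A)=b\sum_\alpha A_\alpha^4+b'\sum_{\alpha<\beta}A_\alpha^2A_\beta^2,$$

$$b=\tfrac34V_4+\tfrac32V_3-\tfrac{11}4\kappa-\tfrac{\pi^2}6\omega_0^2,\qquad b'=\tfrac94V_4-\tfrac32V_3+\tfrac{15}4\kappa-\tfrac{\pi^2}2\omega_0^2 .$$

Our hypotheses are

$$2\kappa<\omega_0^2,\qquad b>0,\qquad b'\le6b.\tag{4}$$

The first says that $\omega_+<2\omega_0$.

For the Lennard-Jones potential $V_0(r^{-12}-2r^{-6})$ we have $\kappa=72V_0$, $V_3=-21\kappa$ and $V_4=371\kappa$. Hence $b=244\kappa-\pi^2\omega_0^2/6$ and $6b-b'=594\kappa-\pi^2\omega_0^2/2$. So (4) holds exactly when

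$$\pi^4/48114\le V_0/U_0<\pi^2/81 .$$

This range contains $[0.0021,\,0.12]$, and in particular the ratio $0.05$ used in [10, 11].

**Remark:** The piecewise polynomial potential of [10] is not analytic at $r=1$, so it is not itself covered. It does satisfy $2\kappa<\omega_0^2$, since $\kappa\approx2.24$ and $\omega_0^2\approx35$. Replace it very near $r=1$ by a quartic with the same 2-jet and large $V_4$, and cut it off just below $\sqrt3$. The result is arbitrarily $C^2$-close to the original and satisfies (4).

### 2.4 Analytical results

Fix a primitive vector $\mathbf s\in\Lambda$, the direction of travel, and put $(Su)_n=u_{n-\mathbf s}$. Exactly one $M_\alpha$ satisfies $M_\alpha\cdot\mathbf s\in2\pi\mathbb Z$. After a lattice rotation we may assume that it is $M_1$. Let $R$ be the positive even ground state of

$$\mathcal A_1R=3bR^3\quad\text{on }\mathbb R^2 .$$

For a function of time put $|||x(t)|||=\|x(t)\|_{\ell^2}+\|\dot x(t)\|_{\ell^2}$.

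**Theorem 1.** *Assume (4). There are $a,C,\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $e^{-a/\varepsilon}\le c_*\le\varepsilon^3$. For every $c\in[c_*,2c_*]$ outside a set of measure at most $c_*^2$, there is a profile $\Phi(\theta,\xi)\in\ell^2$ with*

$$\Phi(\theta+2\pi,\xi)=\Phi(\theta,\xi),\qquad\Phi(\theta,\xi+1)=S\Phi(\theta,\xi),$$

*and a real finite-energy solution $u$ of (1) such that, for*

$$0\le t\le\tau:=\exp(a\varepsilon^2/c),$$

*we have*

$$|||u(t)-\Phi(\Omega t,ct)|||\le1/\tau,\tag{5}$$

$$\big|\big|\big|\,u(t)-\varepsilon p_1e^{\mathrm iM_1\cdot n}R\big(\varepsilon(n-ct\mathbf s)\big)\cos\Omega t\,\big|\big|\big|\le C\varepsilon^{1/6}.\tag{6}$$

The explicit term in (6) has norm of order one. So all but an arbitrarily small fraction of the energy stays within $O(1/\varepsilon)$ of the point $ct\mathbf s$, and $H\to3^{-1/2}\omega_+^2\int R^2$ as $\varepsilon\to0$. Taking $c_*=e^{-a/\varepsilon}$ gives the following.

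**Corollary 2.** *For all small $\varepsilon$ there is a breather of width $O(1/\varepsilon)$, with energy bounded independently of $\varepsilon$, which travels a distance at least $\exp(\exp(a/2\varepsilon))$.*

The proof has two stages. We construct a profile whose residual is $\exp(-\mathrm{const}\,\varepsilon^2/c)$. We then show that the linearized equation on $[0,\tau]$ can be solved with a loss that is only polynomial in $\tau$.

Several tools are borrowed. The continuous translation and the removal of aliasing adapt [8]. The use of Krein signatures for breathers follows [13]. The exponential weights are those of Combes and Thomas [14], and their use across a frequency gap parallels the exponential adiabatic theorem [15].

Constants $C$ depend on $U_0$, $V$ and $\mathbf s$, but never on $a$, $\varepsilon$ or $c$. We choose $a$ small, and then $\varepsilon_0$.

#### 2.4.1 Analytical results: the moving frame

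Let $\Gamma=\frac12\Lambda^*$, whose classes modulo $\Lambda^*$ are $0,M_1,M_2,M_3$. Let $\gamma(k)$ be the point of $\Gamma$ nearest to $k$. Define the Fourier multipliers

$$d=|k-\gamma(k)|,\qquad P=(k-\gamma(k))\cdot\mathbf s,\qquad\Sigma=e^{\mathrm i\gamma(k)\cdot\mathbf s}=\pm1,\qquad T_\xi=e^{-\mathrm i\xi P}.$$

The operators $T_\xi$ are real and unitary, and $S=T_1\Sigma$. The ansatz $u=T_{ct}v(\Omega t,ct)$ leads to

$$(\Omega\partial_\theta+c\partial_\xi-\mathrm icP)^2v+Dv+F^\xi(v)=0,\tag{7}$$

$$F^\xi(v):=T_{-\xi}F(T_\xi v)=\sum_{l\in\mathbb Z}F_l(v)e^{\mathrm i\pi l\xi}.$$

Put $(Iu)_n=-u_{-n}$. We call $v$ *symmetric* if

$$v(\theta,\xi+1)=\Sigma v(\theta,\xi),\qquad v(\pi-\theta,-\xi)=Iv(\theta,\xi).$$

Equation (7) preserves this class, because $F$ commutes with $S$ and $I$, and $IP=-PI$.

For complex functions $z(\theta)=\sum_jz_je^{\mathrm ij\theta}$ we use the norms $\|z\|^2=\sum_j\|z_j\|_{\ell^2}^2$, $\ \|z\|_A=\sum_j\|\hat z_j\|_{L^1}$, and

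$$\|z\|_E^2=\sum_{|j|=1}\langle(\Omega^2-D)z_j,z_j\rangle+\sum_{|j|\ne1}(1+j^2)\|z_j\|_{\ell^2}^2 .$$

Let $E^*$ be the dual of $E$. The spaces $E_\sigma,E^*_\sigma$ carry the additional Fourier weight $e^{\sigma d/\varepsilon}$. On $\mathbb R^2$, the spaces $H^{\pm1}_\sigma$ carry the weight $e^{\sigma|q|}$.

Let $\chi$ be the Fourier cut-off to $|q|\le\varepsilon^{-1/2}$ on $\mathbb R^2$. For $w=(X,Y)=\chi w$, with $X,Y:\mathbb R^2\to\mathbb C^3$, put

$$(Jw)_n=\sum_\alpha p_\alpha e^{\mathrm iM_\alpha\cdot n}\big(X_\alpha(\varepsilon n)\cos\theta+Y_\alpha(\varepsilon n)\sin\theta\big).$$

Then $\|Jw\|^2=\|w\|_{L^2}^2/(\sqrt3\varepsilon^2)$. Moreover $\|Jw\|_{E_\sigma}\asymp\|w\|_{H^1_\sigma}$ and $\|\varepsilon^2Jw\|_{E^*_\sigma}\asymp\|w\|_{H^{-1}_\sigma}$.

Let $\Pi$ be the orthogonal projection onto the range of $J$. By (2) and (3) it is uniformly bounded on $E_\sigma$, and

$$\|z\|\le C\varepsilon^{-1}\|z\|_E,\quad\|(1-\Pi)z\|\le C\varepsilon^{-1/2}\|z\|_E,\quad\|z\|_A\le C|\log\varepsilon|\,\|z\|_E.\tag{8}$$

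By (3), the operator $\Omega^2\partial_\theta^2+D:E_\sigma\to E_\sigma^*$ is block diagonal with respect to $\Pi$, up to $O(\varepsilon^{1/2})$. Its first block is $Jw\mapsto-\varepsilon^2J\mathcal Aw$, where $\mathcal A=\operatorname{diag}(\mathcal A_\alpha)$. Its second block is definite on each harmonic and has a uniformly bounded inverse.

Finally, let $\mathcal C(w)$ be the pair of coefficients of $\cos\theta$ and $\sin\theta$ in $\nabla h(X\cos\theta+Y\sin\theta)$. Since $H^1\subset L^4$, it is a bounded cubic map $H^1_\sigma\to H^{-1}_\sigma$, uniformly in $\sigma\ge0$.

**Lemma 3.** *Fix $C_0$. Let $0\le\sigma\le1$, $\|v\|_{E_\sigma}\le C_0\varepsilon$ and $\Pi v=\varepsilon Jw$. Then, for $l\ne0$,*

$$\|F_0(v)-\varepsilon^3J\chi\mathcal C(w)\|_{E^*_\sigma}\le C\varepsilon^{4/3},\qquad\|F_l(v)\|_{E^*_\sigma}\le Ce^{-2|l|}\varepsilon^{4/3},$$

$$\|F_l(v)\|_{E^*}\le Ce^{-2|l|}e^{-\sigma/\varepsilon}.$$

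*The same bounds hold for first derivatives in $v\in E_\sigma$, with an extra factor $C/\varepsilon$.*

*Proof.* Pair the term of degree $m-1$ in $F^\xi$ with a test function. We obtain an $m$-linear integral over $\sum k_r\equiv0$ and $\sum j_r=0$. Its symbol is bounded by $C^m$ and is multiplied by $\exp(-\mathrm i\xi\sum P(k_r))$.

The vector $\sum(k_r-\gamma(k_r))$ lies in $\Gamma$. Only harmonics $|l|\le Cm$ occur, so $e^{2|l|}$ can be absorbed in $C^m$. If $l\ne0$, this vector has length at least $2\pi/\sqrt3$. Since $d$ is subadditive,

$$d(k_m)\le\sum_{r<m}d(k_r),\qquad\text{and}\qquad\sum_{r<m}d(k_r)>1\ \text{ if }l\ne0 .$$

The first inequality moves the weight from the test function to the other arguments. The second supplies the factor $e^{-\sigma/\varepsilon}$ in the last bound. It therefore suffices to estimate the unweighted integrals in absolute value.

Young's inequality and (8) bound the $m$-linear integral by

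$$C^m\|z^1\|\,\|z^2\|\prod_{r\ge3}\|z^r\|_A\le C^m\varepsilon^{-2}|\log\varepsilon|^{m-2}\prod_r\|z^r\|_E.\tag{9}$$

Thus the terms with $m\ge5$ contribute $O(\varepsilon^2|\log\varepsilon|^3)$.

For $m=3$ only the bonds contribute. The symbol of the bond $e$ contains the factor $\prod_{r=1}^3(e^{\mathrm ik_r\cdot e}-1)$. This vanishes when two of the $k_r$ lie in $\Gamma$, so it is $O(d(k_1)+d(k_2))$ for any labelling.

- If two arguments have $|j|=1$, the third does not. We then use this factor together with $\|dz\|\le C\|z\|_E$.
- Otherwise two arguments already satisfy $\|z\|\le\|z\|_E$.

In both cases the form is at most $C|\log\varepsilon|\prod\|z^r\|_E$. It contributes $O(\varepsilon^2|\log\varepsilon|)$.

For $m=4$, an argument in the range of $1-\Pi$ improves (9) by $\varepsilon^{1/2}$. If all four arguments lie in the range of $\Pi$, then $l=0$. Replacing the symbol by its value at the points $M_\alpha$ then leaves an error with the same improvement. These errors contribute $O(\varepsilon^{3/2}|\log\varepsilon|^2)$. What remains is $\varepsilon^3J\chi\mathcal C(w)$, by the definition of $h$.

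The derivative bounds follow from Cauchy's estimates on a larger ball. ∎

#### 2.4.2 Analytical results: the envelope equation

We use these standard facts [16, 17, 18]. The ground state $R$ minimizes $\langle\mathcal A_1f,f\rangle/\|f\|_{L^4}^2$. The kernel of $\mathcal A_1-9bR^2$ is spanned by the two first derivatives of $R$. The kernel of $\mathcal A_1-3bR^2$ is spanned by $R$.

Also $R\in H^1_{\sigma_0}$ for some $\sigma_0>0$. Indeed, take a high Fourier truncation of $R$, and then take $\sigma_0$ small. The truncation is an approximate solution in the even part of $H^1_{\sigma_0}$, with uniformly invertible linearization. The contraction principle gives a nearby solution, which equals $R$ by local uniqueness in $H^1$.

The pair $w_0=((R,0,0),0)$ solves $\mathcal Aw=\mathcal C(w)$. The linearization at $w_0$ is $\mathcal M(0)$, where

$$\mathcal M(\mu)=\begin{pmatrix}L_+&-\mathrm i\mu\\ \mathrm i\mu&L_-\end{pmatrix}:H^1\to H^{-1},$$

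$$L_+=\mathcal A-3R^2\operatorname{diag}(3b,\tfrac12b',\tfrac12b'),\qquad L_-=\mathcal A-R^2\operatorname{diag}(3b,\tfrac12b',\tfrac12b').$$

**Lemma 4.**

*(a) $\mathcal M(0)$ is invertible on the pairs $(X,Y)$ having only a first component, with $X$ even and $Y$ odd.*

*(b) There are a small $\delta>0$ and a map $\phi$ from a finite-dimensional space to band-limited functions, such that $\mathcal M(\mu)+\phi\phi^*$ is invertible for $|\mu|\le4\delta$. In this disc, $\Delta_0(\mu)=\det(1-\phi^*(\mathcal M(\mu)+\phi\phi^*)^{-1}\phi)$ vanishes only at $\mu=0$.*

*(c) Uniformly for $\mu$ in a compact subset of $\mathbb R\setminus\{0\}$,*

$$C^{-1}\|w\|_{H^1}^2\le-\mu\operatorname{Re}\langle\mathrm iX,Y\rangle+C\|\mathcal M(\mu)w\|_{H^{-1}}^2 .$$

*Proof.* Part (a) follows from the description of the kernels.

For (b), the family $\mathcal M(\mu)$ is analytic and Fredholm of index zero off $(-\infty,-1]\cup[1,\infty)$. It is invertible for large imaginary $\mu$. By the analytic Fredholm theorem, $0$ is an isolated singular point. Take for $\phi$ a band-limited approximation to a basis of the kernel of the self-adjoint operator $\mathcal M(0)$.

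For (c), first note that $L_-\ge0$. The $\mathcal A_\alpha$ differ by rotations, so the minimizing property of $R$ gives, for each $\alpha$,

$$3b\int R^2|f|^2\le3b\|R\|_{L^4}^2\|f\|_{L^4}^2\le\langle\mathcal A_\alpha f,f\rangle .$$

Now use $b'\le6b$.

Put $\mathsf k=-\mu\operatorname{Re}\langle\mathrm iX,Y\rangle$ and $g=\|\mathcal M(\mu)w\|_{H^{-1}}$. Testing the two rows shows that $\langle L_+X,X\rangle$ and $\langle L_-Y,Y\rangle$ both equal $\mathsf k+O(g\|w\|_{H^1})$. Hence both are at most

$$\mathsf m:=\mathsf k+Cg\|w\|_{H^1}+g^2,\qquad\text{and}\qquad\mathsf m\ge g^2 .$$

Since $L_-\ge0$, we have $\|L_-Y\|_{H^{-1}}^2\le C\mathsf m$. The second row then gives $\|X\|_{H^{-1}}^2\le C\mathsf m$. Therefore

$$\|X\|_{H^1}^2\le C\mathsf m+C\|X\|_{L^2}^2\le C\mathsf m+C\|X\|_{H^1}\|X\|_{H^{-1}},$$

so $\|X\|_{H^1}^2\le C\mathsf m$. The first row now gives $\|Y\|_{H^{-1}}^2\le C\mathsf m$, and the same argument gives $\|Y\|_{H^1}^2\le C\mathsf m$. This proves (c). ∎

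Conjugation by $e^{\sigma|q|}$ changes the operators $R^2$ and $\phi\phi^*$ by $O(\sigma)$ in norm, by Young's inequality. We fix $\sigma<\sigma_0/2$ so small that the inverses in (a) and (b) also exist from $H^{-1}_\sigma$ to $H^1_\sigma$.

Let $m_0$ be the order of the zero of $\Delta_0$. Suppose that analytic functions $f$ tend to $\Delta_0$ uniformly on $|\mu|\le4\delta$. By Rouché's theorem and the minimum principle, they eventually have $m_0$ zeros $\mu_r$, which tend to $0$, and

$$|f(\mu)|\ge C^{-1}\prod_{r=1}^{m_0}|\mu-\mu_r|,\qquad|\mu|\le4\delta.\tag{10}$$

#### 2.4.3 Analytical results: the averaged breather

We first solve (7) with $F^\xi$ replaced by its mean $F_0$. We allow complex $c$, which will be needed to avoid resonances. Put $\nu=\varepsilon^2/(2\Omega)$ and $\psi=3^{1/4}\varepsilon^2J\phi$.

**Lemma 5.** *For $|c|\le\varepsilon^2$, the equation $(\Omega\partial_\theta-\mathrm icP)^2v+Dv+F_0(v)=0$ has a symmetric solution $v^0(\theta)$. It is analytic in $c$, real for real $c$, and*

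$$\|v^0-\varepsilon J\chi w_0\|_{E_\sigma}\le C\varepsilon^{4/3}.$$

*Put $W_l=F_l'(v^0)$ and*

$$\mathcal L(\lambda)=(\Omega\partial_\theta+\mathrm i\lambda-\mathrm icP)^2+D+W_0 .$$

*Then $\mathcal L(0)^{-1}:E^*\to E$ is uniformly bounded on symmetric functions. For $|\lambda|\le4\delta\nu$, the operator $G(\lambda)=(\mathcal L(\lambda)-\psi\psi^*)^{-1}$ is uniformly bounded both $E^*\to E$ and $E^*_\sigma\to E_\sigma$. The analytic function $\Delta(\lambda,c)=\det(1+\psi^*G\psi)$ satisfies $\Delta(\nu\mu,c)\to\Delta_0(\mu)$ uniformly. Where $\Delta\ne0$,*

$$\|\mathcal L(\lambda)^{-1}-G(\lambda)\|_{E^*\to E_\sigma}\le C/|\Delta(\lambda,c)|.\tag{11}$$

*Proof.* Since $|P|\le Cd$, the terms containing $c$ have norm $O(|c|/\varepsilon)=O(\varepsilon)$. Apply Lemma 3 at any $v$ within $O(\varepsilon^{4/3})$ of $\varepsilon J\chi w_0$. For bounded $\mu$, the linearized operator with $\lambda=\nu\mu$ is block diagonal with respect to $\Pi$, up to $O(\varepsilon^{1/3})$. Its first block is

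$$Jw\mapsto-\varepsilon^2J\chi\mathcal M(\mu)w,\tag{12}$$

and its second block has a uniformly bounded inverse. This holds with and without the weight.

The cut-off $\chi$ does not affect invertibility. It commutes with the constant coefficient terms, and $(1-\chi)R^2$ and $R^2(1-\chi)$ are $O(\varepsilon^{1/2})$ from $H^1_\sigma$ to $H^{-1}_\sigma$.

The function $Jw$ is symmetric exactly when $w$ is as in Lemma 4(a). So the linearization at $\varepsilon J\chi w_0$ has a bounded inverse on symmetric functions. The residual there is $O(\varepsilon^{4/3})$, and the second derivative is $O(1/\varepsilon)$. The contraction principle gives $v^0$.

The statements on $G$ and $\Delta$ follow from (12) and Lemma 4(b). Finally, (11) follows from

$$\mathcal L^{-1}=G-G\psi(1+\psi^*G\psi)^{-1}\psi^*G.\qquad∎$$

The point of (11) is that the singular part of the inverse takes values in $E_\sigma$. On that space the lattice terms $W_l$, $l\ne0$, are exponentially small.

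The next lemma says that phonons and internal modes of nonzero real frequency have a definite Krein signature. Put $\mathcal Q_\lambda(y)=\sum_j(j\Omega+\lambda)\|y_j\|_{\ell^2}^2$.

**Lemma 6.** *For $0<c\le2\varepsilon^3$ and real $\lambda$ with $\delta\nu/3\le|\lambda|\le\Omega/2$,*

$$C^{-1}\|y\|_E^2\le-\lambda\mathcal Q_\lambda(y)+C\|\mathcal L(\lambda)y\|_{E^*}^2 .$$

*Proof.* Put $g=\|\mathcal L(\lambda)y\|_{E^*}+\varepsilon^{1/3}\|y\|_E$. It suffices to prove the bound with $Cg(\|y\|_E+g)$ as its last term.

Up to $O(\varepsilon^{1/3})$, the operator $W_0$ acts within the range of $\Pi$, where its $L^2$ norm is $O(\varepsilon^2)$. Since $\Omega<2\omega_0$, the matrices $D-(j\Omega+\lambda)^2$ with $|j|\ne1$ are definite and of size $1+j^2$. Hence those harmonics of $y$ have $E$-norm at most $Cg$.

Suppose first that $|\lambda|\ge\mu_*\nu$, with $\mu_*$ a large constant. Take $\lambda<0$; the other sign interchanges $y_1$ and $y_{-1}$. Testing the equations for $j=\mp1$ gives

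$$\|y_{-1}\|_E^2+2\Omega|\lambda|\,\|y_{-1}\|^2\le\mathsf e,\qquad\|y_1\|_E^2\le2\Omega|\lambda|\,\|y_1\|^2+\mathsf e,$$

where $\mathsf e=C\varepsilon^2(\|y_1\|^2+\|y_{-1}\|^2)+Cg\|y\|_E$. For large $\mu_*$, and up to errors $Cg(\|y\|_E+g)$, these imply

$$|\lambda|\,\|y_{-1}\|^2\le\tfrac16|\lambda|\,\|y_1\|^2,\qquad\|y\|_E^2\le C|\lambda|\,\|y_1\|^2 .$$

Up to the same errors,

$$-\lambda\mathcal Q_\lambda(y)\ge\Omega|\lambda|\big(\tfrac12\|y_1\|^2-\tfrac32\|y_{-1}\|^2\big)\ge\tfrac14\Omega|\lambda|\,\|y_1\|^2,$$

which proves this case.

If instead $\lambda=\nu\mu$ with $\delta/3\le|\mu|\le\mu_*$, write $\Pi y=Jw$. By (12), $\|(1-\Pi)y\|_E+\|\mathcal M(\mu)w\|_{H^{-1}}\le Cg$. Also

$$-\lambda\mathcal Q_\lambda(y)=-3^{-1/2}\mu\operatorname{Re}\langle\mathrm iX,Y\rangle+O(g^2).$$

Now apply Lemma 4(c). ∎

#### 2.4.4 Analytical results: the travelling profile

From now on $c\in[c_*,2c_*]$. Put

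$$K=\lfloor\delta\nu/(2\pi c_*)\rfloor,\qquad\lambda_1=\pi cK\in[\delta\nu/3,\delta\nu].$$

Then $K\asymp\varepsilon^2/c\ge C^{-1}c^{-1/3}$. In particular $\tau\ge1/c$ for small $\varepsilon$. Given any fixed power of $\tau$, we can make $e^{K}$ exceed it by taking $a$ small.

For $1\le|l|\le K$, apply (10) to $\mu\mapsto\Delta(\nu\mu,\nu\mu/(\pi l))$. These functions converge to $\Delta_0$ uniformly in $l$. We obtain points $c_{l,r}$ with

$$|\Delta(\pi lc,c)|\ge C^{-1}\prod_{r=1}^{m_0}|c-c_{l,r}| .$$

Remove all $c$ within $c_*^3$ of one of these points. The removed set has measure at most $4Km_0c_*^3\le c_*^2$. For the remaining $c$,

$$|\Delta(\pi lc,c)|\ge C^{-1}c^{3m_0},\qquad1\le|l|\le K.\tag{13}$$

Let $\mathcal E$ be the space of symmetric functions $z=\sum_{|l|\le K}z^{(l)}(\theta)e^{\mathrm i\pi l\xi}$, with norm $\sum_le^{|l|}\|z^{(l)}\|_E$. Define $\mathcal E^*$ in the same way from $E^*$.

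**Lemma 7.** *There is a real $v^*\in\mathcal E$, with $\|v^*-v^0\|_{\mathcal E}\le e^{-\sigma/(2\varepsilon)}$, which satisfies (7) up to a residual of $\ell^2$ norm at most $Ce^{-K}$, uniformly in $\theta$ and $\xi$.*

*Proof.* We solve the projection of (7) onto $|l|\le K$. By Lemma 3, its residual at $v^0$ is $O(e^{-\sigma/\varepsilon})$ in $\mathcal E^*$.

The linearization at $v^0$ has diagonal entries $\mathcal L(\pi lc)$ and off-diagonal entries $W_{l-l'}$. The diagonal part commutes with the symmetries. By Lemma 5 and (13), its inverse is the sum of a uniformly bounded operator and one of norm $O(c^{-3m_0})$ into $E_\sigma$-valued functions.

By Lemma 3, the off-diagonal part composed with this inverse has norm at most

$$C\varepsilon^{1/3}+C\varepsilon^{-1}e^{-\sigma/\varepsilon}c^{-3m_0}\le\tfrac12,$$

provided $a$ is small. So the linearization has an inverse of norm $O(c^{-3m_0})$. By (9), the second derivative is $O(\varepsilon^{-3})$. For small $a$ the contraction principle gives $v^*$, which is real by uniqueness.

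The remaining residual consists of the harmonics $|l|>K$ of $F^\xi(v^*)$. By (8),

$$\sum_{j,l}e^{|l|}\|v_j^{*(l)}\|_{\ell^2}\le C,\qquad\sum_le^{|l|}\|v^{*(l)}\|_A\le C\varepsilon|\log\varepsilon| .$$

By Young's inequality, $F^\xi(v^*)$ is bounded in the first of these norms. Its tail is therefore $O(e^{-K})$. ∎

Define $\Phi(\theta,\xi)=T_\xi v^*(\theta,\xi)$. Symmetry and $S=T_1\Sigma$ give $\Phi(\theta,\xi+1)=S\Phi(\theta,\xi)$.

Expand $W^*=(F^\xi)'(v^*)=\sum_lW^*_l(\theta)e^{\mathrm i\pi l\xi}$, and put $B_l=W_l^*-\delta_{l0}W_0$. Lemmas 3 and 7, with (9), give

$$\sum_le^{|l|}\|B_l\|_{E\to E^*}\le C\varepsilon^{1/3},\qquad\sum_le^{|l|}\|B_l\|_{E_\sigma\to E^*}\le e^{-\sigma/(3\varepsilon)},\tag{14}$$

$$\sum_le^{|l|}\sup_\theta\|W^*_l(\theta)\|_{\ell^2\to\ell^2}\le C\varepsilon|\log\varepsilon|.\tag{15}$$

#### 2.4.5 Analytical results: the linear estimate

The linearization of (1) about $u^*(t)=\Phi(\Omega t,ct)$ is conjugate, through $T_{ct}$, to the symmetric operator

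$$\mathcal H=(\partial_t-\mathrm icP)^2+D+W^*(\Omega t,ct).$$

**Lemma 8.** *For all $y\in C_c^\infty((0,\tau);\ell^2)$ we have $\|y\|_{L^2}\le\tau^{C}\|\mathcal Hy\|_{L^2}$.*

*Proof.* Discard the harmonics $|l|>K$ of $W^*$. By (15) this changes $\mathcal H$ by at most $e^{-K}$, which is negligible for small $a$. Let $\mathcal H_\eta=e^{\eta t}\mathcal He^{-\eta t}$. It suffices to prove the estimate for $\mathcal H_\eta$ on the whole line, for one $\eta\in[1/\tau,2/\tau]$.

Let $\tilde y$ be the Fourier transform in time, and put $y(\lambda)=\sum_j\tilde y(\lambda+j\Omega)e^{\mathrm ij\theta}$. Then $\|y\|_{L^2}^2$ is the integral of $\|y(\lambda)\|^2$ over $\mathbb R/\Omega\mathbb Z$, and

$$(\mathcal H_\eta y)(\lambda)=\mathcal L(\lambda+\mathrm i\eta)y(\lambda)+\sum_{|l|\le K}B_l\,y(\lambda-\pi lc).$$

Divide the frequency circle into three arcs,

$$Z_-=[-\Omega/2,-\lambda_1),\qquad Z_0=[-\lambda_1,\lambda_1),\qquad Z_+=[\lambda_1,\Omega/2).$$

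We first show that, for $y$ supported in one arc $Z$,

$$\|y\|_{L^2}\le\tau^C\|1_Z\mathcal H_\eta y\|_{L^2}.\tag{16}$$

*The outer arcs.* Let $Z=Z_\pm$ and $f=1_Z\mathcal H_\eta y$. Since $W^*$ is self-adjoint,

$$\operatorname{Im}\langle f,y\rangle=-2\eta\Big(\int_Z\mathcal Q_\lambda(y(\lambda))\,d\lambda-c\langle Py,y\rangle\Big).$$

Apply Lemma 6 to $y^\flat=|\lambda|^{-1/2}y$ and integrate over $Z$. Put $N^2=\int_Z\|y^\flat\|_E^2$, so that $\|y\|_{L^2}\le C\varepsilon^{-1}N$.

Conjugation by $|\lambda|^{-1/2}$ multiplies $B_l$ by at most $(1+|l|/K)^{1/2}\le2$. The shift by $\mathrm i\eta$ has norm $O(\eta\varepsilon^{-2})$. Hence by (14),

$$\int_Z\|\mathcal L(\lambda)y^\flat\|_{E^*}^2\le C\varepsilon^{-4}\|f\|_{L^2}^2+C\varepsilon^{2/3}N^2 .$$

Also $c|\langle Py,y\rangle|\le C\varepsilon N^2$. Absorbing the small terms gives

$$N^2\le C\eta^{-1}\|f\|_{L^2}\|y\|_{L^2}+C\varepsilon^{-4}\|f\|_{L^2}^2,$$

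which proves (16).

*The central arc.* Here the operator is a direct integral of the matrices

$$\mathcal Z(\zeta)=\big(\delta_{ll'}\mathcal L(\zeta+\pi lc)+B_{l-l'}\big)_{-K\le l,l'<K}$$

over $\zeta\in[0,\pi c)+\mathrm i\eta$. We study them in the disc $|\zeta|\le4\pi c$.

Let $\mathcal S$ be the set of $l$ for which $\pi lc$ is within $5\pi c$ of a zero of $\Delta(\cdot,c)$. It has at most $11m_0$ elements. For $l\notin\mathcal S$, (10) gives $|\Delta(\zeta+\pi lc,c)|\ge C^{-1}c^{m_0}$.

Let $\Psi$ consist of one copy of $\psi$ in each position $l\in\mathcal S$. Let $\mathcal G$ be diagonal, with entries $G(\zeta+\pi lc)$ for $l\in\mathcal S$ and $\mathcal L(\zeta+\pi lc)^{-1}$ otherwise. Write $B=(B_{l-l'})$. By (11) and (14), for small $a$,

$$\|\mathcal G\|\le Cc^{-m_0},\quad\|\Psi^*\mathcal G\|\le C,\quad\|B\mathcal G\|\le\tfrac12,\quad\|B\mathcal G\Psi\|\le Ce^{-\sigma/(3\varepsilon)}.$$

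So $\mathcal Z-\Psi\Psi^*$ has the inverse $\mathcal G(1+B\mathcal G)^{-1}$. The associated determinant, which is of bounded size, satisfies

$$\tilde\Delta(\zeta):=\det\big(1+\Psi^*\mathcal G(1+B\mathcal G)^{-1}\Psi\big)=\prod_{l\in\mathcal S}\Delta(\zeta+\pi lc,c)+O(e^{-\sigma/(3\varepsilon)}).$$

The finite-rank formula used for (11) gives $\|\mathcal Z(\zeta)^{-1}\|\le c^{-C}/|\tilde\Delta(\zeta)|$.

The product has at most $11m_0^2$ zeros. Choose a circle about $0$, of radius between $3\pi c$ and $4\pi c$, at distance at least $c/C$ from all of them. By (10) the product has modulus at least $c^C$ on this circle. For small $a$, this dominates the error term.

By Rouché's theorem, $\tilde\Delta$ has at most $11m_0^2$ zeros $\zeta_r$ inside the circle. By the minimum principle, $|\tilde\Delta(\zeta)|\ge c^C\prod_r|\zeta-\zeta_r|$ there. Now choose $\eta\in[1/\tau,2/\tau]$ at distance at least $1/(C\tau)$ from every $\operatorname{Im}\zeta_r$. Then $\|\mathcal Z(\zeta)^{-1}\|\le\tau^C$ on the required segment, and (8) gives (16).

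*Joining the arcs.* Now let $y$ be arbitrary and put $f=\mathcal H_\eta y$. Let $\lambda_0$ be one of the endpoints $\pm\lambda_1,\ \Omega/2$. Put

$$Z=\{|\lambda-\lambda_0|\le\lambda_1/2\},\qquad\rho(\lambda)=\exp\big(-|\lambda-\lambda_0|/(\pi c)\big),$$

with distances measured on the circle. Conjugation by $\rho$ multiplies the $l$-th coupling term by at most $e^{|l|}$. Outside $Z$ we have $\rho\le e^{-K/2}$.

The operator $1_Z\rho\mathcal H_\eta\rho^{-1}1_Z$ has an inverse of $L^2$ norm $O(\varepsilon^{-2})$. For $\lambda_0=\pm\lambda_1$, this follows from (10), (11) and (14), since $|\Delta|\ge C^{-1}$ there. For $\lambda_0=\Omega/2$, it follows from (15), since no frequency $j\Omega+\lambda$ is near the phonon band. Applying this bound to $1_Z\rho y$, and using (15), we get

$$\|\rho y\|_{L^2}\le C\varepsilon^{-2}\big(\|f\|_{L^2}+e^{-K/2}\|y\|_{L^2}\big).$$

The $l$-th coupling term connects different arcs only through frequencies within $\pi|l|c$ of an endpoint. At such frequencies the corresponding weight is at least $e^{-|l|}$. By (15), the total coupling between arcs is therefore bounded by the sum of the three quantities $C\|\rho y\|_{L^2}$. Applying (16) to the three pieces of $y$ gives

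$$\|y\|_{L^2}\le\tau^C\big(\|f\|_{L^2}+e^{-K/2}\|y\|_{L^2}\big).$$

For small $a$ the last term is absorbed. ∎

#### 2.4.6 Analytical results: the exact solution

*Proof of Theorem 1.* Let $\mathcal H^\circ=\partial_t^2+D+F'(u^*)$, which also satisfies Lemma 8. For $f\in L^2((0,\tau);\ell^2)$, the functional $\mathcal H^\circ y\mapsto\langle y,f\rangle$, defined for test functions $y$, has norm at most $\tau^C\|f\|$. The Riesz theorem gives a real linear map $f\mapsto x=\mathcal Rf$ with $\mathcal H^\circ x=f$ on $(0,\tau)$. No initial condition is imposed, which is why instabilities do no harm. The equation bounds $\ddot x$, so

$$\|\mathcal Rf\|_{H^2((0,\tau);\ell^2)}\le\tau^{C_1}\|f\|_{L^2},$$

with $C_1$ independent of $a$.

By Lemma 7, the residual $f^*=\ddot u^*+Du^*+F(u^*)$ has $L^2$ norm at most $C\tau^{1/2}e^{-K}$. Choose $a$ so small that $e^{-K}\le\tau^{-2C_1-4}$. The $H^2$ norm controls $\sup_t|||x(t)|||$, so the map

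$$x\mapsto-\mathcal R\big(f^*+F(u^*+x)-F(u^*)-F'(u^*)x\big)$$

is a contraction of the ball of radius $\tau^{-C_1-2}$ in $H^2$. Its fixed point gives a real solution $u=u^*+x$ of (1) which satisfies (5).

It remains to prove (6). By Lemmas 5 and 7 and (8), $v^*$ is within $C\varepsilon^{1/3}$ of $\varepsilon J\chi w_0$ in $\ell^2$, uniformly in $\theta$ and $\xi$. The operator $T_\xi$ translates the envelope of $J\chi w_0$ by exactly $\xi\mathbf s$. Removing $\chi$ costs an exponentially small error, because $R\in H^1_{\sigma_0}$. So the difference in (6) is $O(\varepsilon^{1/3})$ in $\ell^2$. Its second time derivative is bounded, and interpolation bounds its first derivative by $C\varepsilon^{1/6}$. ∎

## 3. Conclusions and Future Plans

We have proved that the egg-box model of mica carries finite-energy breathers over arbitrarily long distances, in every lattice direction. The result covers nearest neighbour Lennard-Jones coupling at the strength used in the simulations [10, 11]. The distance is doubly exponential in the width of the breather, while the energy stays bounded.

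The result has clear limits. Our breathers are broad and slow, unlike the narrow ones seen numerically. They are particular solutions, and we do not claim that they are stable. The constants are not explicit, so the theorem gives no track length for real mica. It says nothing about kinks, or about the lifetime for the exact piecewise polynomial potential of [10].

We expect the doubly exponential scale to be optimal at a given width, since still slower breathers should be pinned. A proof would need lower bounds on both the pinning barrier and the radiation, and this remains open. Stability, longer range forces and thermal noise are other natural next steps.
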